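\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Least gradient in arbitrary open sets]{The Dirichlet problem for functions of least gradient in arbitrary open sets of metric measure spaces}
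\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that limits of $p$-harmonic functions as $p\to1$ solve the trace version of the Dirichlet problem for functions of least gradient in every bounded open subset of a proper metric measure space. The boundary data need only be bounded and continuous almost everywhere. This was known for Lipschitz data in sufficiently regular domains of doubling spaces with a $(1,1)$-Poincar\'e inequality. Traces are taken on a space of \emph{sides} of the boundary. Under the doubling and Poincar\'e conditions, the boundary term involves only boundedly many pointwise traces, and it is the usual one whenever the inner perimeter is finite and traces exist.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary values of $p$-harmonic functions can be lost in the limit $p\to1$. The limit is a function of least gradient~\cite{Juu}, and one would like to know which boundary value problem it solves. For Euclidean Lipschitz domains the answer was given in~\cite{MRL}. In metric measure spaces, Korte, Lahti, Li and Shanmugalingam~\cite{KLLS} introduced the problem
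\begin{equation}\tag{T}
\text{minimize}\quad \|Dv\|(\Om)+\int_{\partial\Om}|T_+v-f|\,dP_+(\Om,\cdot)
\quad\text{over }v\in\BV(\Om),
\end{equation}
where $T_+$ is the interior trace and $P_+(\Om,\cdot)$ is the inner perimeter measure. Their main theorem~\cite[Section~7]{KLLS} says that limits of $p$-harmonic functions with Lipschitz data $f$ solve~(T). The space is assumed to be doubling and to support a $(1,1)$-Poincar\'e inequality. The set $\Om$ must have finite perimeter, support a Poincar\'e inequality of its own, satisfy both an interior and an exterior density condition, and have a boundary that obeys an upper Ahlfors bound of codimension one. G\'orny and Maz\'on~\cite{GM} later treated~(T) with $L^1$ data by means of a Gauss--Green formula, again for regular domains with a Poincar\'e inequality and an Ahlfors regular boundary. Almost everywhere continuous data were studied in~\cite{Kl} under a mean curvature condition on $\partial\Om$.

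In this paper we remove all five conditions on $\Om$, as well as the doubling and Poincar\'e conditions on the space, and we allow bounded data that are continuous almost everywhere. This is Theorem~\ref{thm:main}. In such generality the boundary term in~(T) has to be interpreted, for two reasons. A limit of $p$-harmonic functions may have different traces on the two sides of a crack. Moreover, when the inner perimeter is infinite, the outer regular measure $P_+(\Om,\cdot)$ is too large on sets that are not open. We therefore construct a compact space $S$ of sides, a projection $\pi\colon S\to\partial\Om$, and a measure $\sigma$ on $S$ whose projection agrees with $P_+(\Om,\cdot)$ on all open sets. Every $v\in\BV(\Om)$ has a trace $Tv$ on $S$, and the functional to be minimized is
\[
J_f(v)=\|Dv\|(\Om)+\int_S|Tv-f\circ\pi|\,d\sigma .
\]
It turns out to be lower semicontinuous in $L^1(\Om)$, so that the direct method, which was not available in~\cite{KLLS}, applies to it.

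In the spaces considered in~\cite{KLLS} we express $J_f$ through pointwise traces, still for an arbitrary $\Om$; see Theorems~\ref{thm:pointwise} and~\ref{thm:sheets}. In particular, the theorem of~\cite{KLLS} holds for~(T) exactly as written above, provided only that $P_+(\Om,X)<\infty$ and that the traces appearing in~(T) exist (Corollary~\ref{cor:literal}). As in~\cite{KLLS}, our statements concern convergent sequences of $p$-harmonic functions. We do not claim that the whole family converges.

Several of our tools have precedents. The space $S$ is a Stone space, and is a $\BV$ analog of the Royden boundary~\cite{SN}. The measure $\sigma$ is modeled on De Giorgi's measure. In $\R^n$ that measure represents the relaxation of thin obstacle problems~\cite{CDLP}, which are closely related to our problem with Lipschitz data; see~\cite{SS} for limits of $p$-Laplace obstacle problems and~\cite{KKST2} for the metric setting. The criterion for finite inner perimeter contained in Theorem~\ref{thm:compare} is a metric version of a Euclidean result of~\cite{CLT}, and the case of zero trace is close to the results of~\cite{L2}. That $\BV$ functions on the whole space have boundedly many jump values was shown in~\cite{LS1}. We also use the boxing argument of~\cite{KKST1} and Lahti's metric version of Federer's theorem~\cite{L1}.

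The paper is organized as follows. Section~2 collects the known results that we need. In Section~3 we construct $S$ and $\sigma$ and state the Dirichlet problem. In Section~4 we prove lower semicontinuity, identify the $\Gamma$-limit of the $p$-energies, and relate $\sigma$ to $P_+$. The main theorem is proved in Section~5. In Section~6 we compare $\sigma$ with the Hausdorff measure of codimension one, and in Section~7 we deduce the pointwise descriptions of $J_f$. The examples in Section~8 show that both modifications of~(T) are necessary, and that continuity almost everywhere cannot be replaced by semicontinuity.

\section{Preliminaries}

In all that follows, $(X,d)$ is a proper metric space and $\mu$ is a Borel regular measure that is positive and finite on balls. We fix a bounded open set $\Om\subset X$ with $\partial\Om\neq\emptyset$. For $\delta>0$ let
\[
L_\delta:=\{x\in\Om:\ \dist(x,\partial\Om)<\delta\}.
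\]
The sets $\Om\setminus L_\delta$ are compact and exhaust $\Om$. Hence $\nu(L_\delta)\to0$ as $\delta\to0$ for every finite measure $\nu$ on $\Om$. We write $u\wedge v$ and $u\vee v$ for the minimum and the maximum, and we set $0\cdot\infty=0$.

Let $\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$, with the value $0$ at isolated points. The total variation of $u$ in an open set $U$ is
\[
\|Du\|(U):=\inf\Big\{\liminf_{i\to\infty}\int_U\Lip u_i\,d\mu:\
u_i\in\Lip_\loc(U),\ u_i\to u\text{ in }L^1_\loc(U)\Big\},
\]
and $P(E,U):=\|D\chi_E\|(U)$. The space $\BV(U)$ consists of all $u\in L^1(U)$ with $\|Du\|(U)<\infty$. By $\BV_c(\Om)$ we denote the functions in $\BV(\Om)$ that vanish a.e.\ in some $L_\delta$. The total variation is subadditive in $u$ and lower semicontinuous in $L^1_\loc(U)$. It extends to a Borel measure and satisfies the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(U)=\int_\R P(\{u>t\},U)\,dt;
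\end{equation}
see~\cite{M,AD}. The following inequalities are obtained by applying the pointwise rules for $\Lip$ to approximating sequences:
\begin{gather}
\|D(u\wedge v)\|(U)+\|D(u\vee v)\|(U)\le\|Du\|(U)+\|Dv\|(U),\label{eq:lattice}\\
\|D(\eta u)\|(U)\le\|Du\|(U)+\int_U|u|\Lip\eta\,d\mu,\label{eq:leibniz}\\
\|D\Phi(\cdot,u)\|(U)\le\|Du\|(U)+k\mu(U),\label{eq:chain}\\
P(G\cap E,U)+P(G\setminus E,U)\le P(G,U)+2P(E,U).\label{eq:split}
\end{gather}
Here $\eta\colon X\to[0,1]$ is Lipschitz and $|\Phi(x,s)-\Phi(y,t)|\le kd(x,y)+|s-t|$. For~\eqref{eq:lattice}, add small constants so that the two approximating functions differ a.e. For~\eqref{eq:split}, use $\Lip(ab)+\Lip(a(1-b))\le\Lip a+2\Lip b$, which holds when $0\le a,b\le1$.

We refer to~\cite{BB} for the Newton--Sobolev spaces $N^{1,p}$. The minimal $p$-weak upper gradient of $u$ is denoted by $g_u$, the exponent being clear from the context. A $q$-weak upper gradient is also a $p$-weak upper gradient when $p\le q$, and $g_u=g_v$ a.e.\ on $\{u=v\}$. By~\cite[Theorem~1.1]{AD}, the total variation does not change if it is defined by arbitrary approximating functions and their upper gradients. Thus for bounded open $U$,
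\begin{equation}\label{eq:sobolev}
\|Du\|(U)\le\int_Ug_u\,d\mu\qquad\text{if }u\in N^{1,p}(U),\ p\ge1.
\end{equation}
Let $N^{1,p}_c(\Om)$ consist of the functions in $N^{1,p}(\Om)$ with compact support in $\Om$, and let $N^{1,p}_0(\Om)$ be its closure. A function $u\in N^{1,p}_\loc(\Om)$ is \emph{$p$-harmonic} if
\[
\int_{\{\phi\ne0\}}g_u^p\,d\mu\le\int_{\{\phi\neq0\}}g_{u+\phi}^p\,d\mu
\qquad\text{for all }\phi\in N^{1,p}_c(\Om).
\]

\begin{definition}[\cite{KLLS}]\label{def:P+}
For open $U\subset X$, the \emph{inner perimeter} $P_+(\Om,U)$ is the infimum of $\liminf_i\int_Ug_{\Psi_i}\,d\mu$, with $p=1$, over all sequences $\Psi_i\in\Lip_\loc(U)$ that vanish on $U\setminus\Om$ and tend to $\chi_\Om$ in $L^1(U)$. For other sets $A$, $P_+(\Om,A)$ is the infimum of $P_+(\Om,U)$ over open $U\supset A$. A number $T_+v(x)\in\R$ is the \emph{interior trace} of $v$ at $x\in\partial\Om$ if
\[
\lim_{r\to0}\frac1{\mu(B(x,r)\cap\Om)}\int_{B(x,r)\cap\Om}|v-T_+v(x)|\,d\mu=0.
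\]
\end{definition}

We call $X$ a \emph{PI space} if $\mu$ is doubling, with constant $C_d$, and $X$ supports a $(1,1)$-Poincar\'e inequality, with dilation factor $\lambda\ge1$. This is assumed only where we say so, and then $C$ denotes constants depending only on the constants in these two conditions. The Hausdorff measure of codimension one is $\cH=\lim_{R\to0}\cH_R$, where
\[
\cH_R(A):=\inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}:\ A\subset\bigcup_jB(x_j,r_j),\ r_j\le R\Big\}.
\]
Let $O_E$ be the set of points at which $E$ has density zero, and let $\partial^*E:=X\setminus(O_E\cup O_{X\setminus E})$. In a PI space, every measurable set $E$ has the following properties.
\begin{itemize}
\item[(P1)] For every ball $B$ of radius $r$, $\min\{\mu(B\cap E),\mu(B\setminus E)\}\le CrP(E,\lambda B)$. This follows from the Poincar\'e inequality.
\item[(P2)] If $U$ is open and $P(E,U)<\infty$, then $P(E,A)$ is comparable to $\cH(A\cap\partial^*E)$ for Borel sets $A\subset U$; see~\cite[Theorem~5.3]{A} and~\cite[Theorem~4.6]{AMP}.
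\item[(P3)] If $P(E,X)<\infty$, then $E$ has lower density at least $\gamma=1/C$ at $\cH$-a.e.\ point of $X\setminus O_E$; see~\cite[Theorem~5.4]{A}.
\item[(P4)] If $\cH(\partial^*E)<\infty$, then $P(E,X)<\infty$; see~\cite[Theorem~1.1]{L1}.
\end{itemize}
Moreover, in a PI space bounded subsets of $\BV(X)$ are precompact in $L^1_\loc(X)$ by~\cite[Theorem~3.7]{M}, and $N^{1,p}_0(\Om)$ consists of the restrictions of those functions in $N^{1,p}(X)$ that vanish outside $\Om$; see~\cite[Section~5.4]{BB}.

\section{Sides of the boundary and definition of the Dirichlet problem}

Let $\cA$ be the family of measurable sets $E\subset\Om$ with $P(E,\Om)<\infty$. By~\eqref{eq:lattice} it is an algebra of subsets of $\Om$. The sets $E\in\cA$ such that $\mu(E\cap L_\delta)=0$ for some $\delta>0$ form an ideal $\cA_c$.

\begin{definition}
A \emph{side} of $\Om$ is an ultrafilter $\xi$ of $\cA$ that contains no member of $\cA_c$. We denote the set of sides by $S$, and equip it with the topology generated by the sets
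\[
[E]:=\{\xi\in S:\ E\in\xi\},\qquad E\in\cA.
\]
\end{definition}

Thus $S$ is the Stone space of the Boolean algebra $\cA/\cA_c$. By Stone's theorem, $S$ is compact, each $[E]$ is open and compact, the map $E\mapsto[E]$ preserves finite set operations, and $[E]=\emptyset$ if and only if $E\in\cA_c$. In particular, changing $E$ by a null set does not change $[E]$.

We say that a map $u$ on $\Om$ \emph{tends to $t$ along $\xi$} if every neighborhood of $t$ contains $u(E)$ for some $E\in\xi$.

\begin{lemma}\label{lem:trace}
Along each side $\xi$, every $u\in\BV(\Om)$ tends to a limit $Tu(\xi)\in[-\infty,\infty]$, and the identity map tends to a limit $\pi(\xi)\in\partial\Om$. The maps $Tu$ and $\pi$ are continuous, and they are measurable with respect to the $\sigma$-algebra $\mathcal M$ generated by the sets $[E]$. For a.e.\ $t\in\R$ we have $\{u>t\}\in\cA$ and
\begin{equation}\label{eq:levels}
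\{Tu>t\}\subset[\{u>t\}]\subset\{Tu\ge t\}.
\end{equation}
If $Tu<0$ on $S$, then $u_+\in\BV_c(\Om)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:coarea}, $\{u>t\}\in\cA$ for a.e.\ $t$, and we use only such levels. Let $Tu(\xi):=\sup\{t:\{u>t\}\in\xi\}$. Then $\xi$ contains $\{u>t\}$ for $t<Tu(\xi)$ and $\{u\le t\}$ for $t>Tu(\xi)$. This proves that the limit exists and that~\eqref{eq:levels} holds. It follows that for every $s\in\R$, the sets $\{Tu>s\}$ and $\{Tu<s\}$ are countable unions of sets $[E]$. Hence $Tu$ is continuous and measurable. If $Tu<0$, then by compactness and~\eqref{eq:levels} we have $[\{u>t\}]=\emptyset$ for some $t<0$, and so $u_+\in\BV_c(\Om)$.

For each $x\in X$ we have $B(x,r)\cap\Om\in\cA$ for a.e.\ $r$. Since $\overline\Om$ is compact, $\xi$ contains sets of arbitrarily small diameter, and so $\pi(\xi)\in\overline\Om$ exists. It does not lie in $\Om$, because $\xi\cap\cA_c=\emptyset$. Finally, $h\circ\pi=Th$ for every $h\in\Lip(X)$. Taking distance functions for $h$, we see that $\pi$ is continuous and measurable.
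\end{proof}

Being a limit, $T$ commutes with lattice operations, and with sums wherever $\infty-\infty$ does not occur. Also $T\chi_E=\chi_{[E]}$, and $Tu=0$ for $u\in\BV_c(\Om)$.

\begin{definition}
For $Z\subset S$ and $\delta>0$, let
\[
\sigma_\delta(Z):=\inf\{P(G,\Om):\ G\in\cA,\ G\subset L_\delta,\ Z\subset[G]\},
\qquad \sigma(Z):=\lim_{\delta\to0}\sigma_\delta(Z).
\]
For Borel sets $A\subset X$, let $\Pi(A):=\sigma(\pi^{-1}(A))$.
\end{definition}

The set $G=L_r$ can be used for a.e.\ $r<\delta$, and $\sigma_\delta$ increases as $\delta$ decreases.

\begin{lemma}
The set functions $\sigma_\delta$ and $\sigma$ are outer measures, and all sets in $\mathcal M$ are $\sigma$-measurable. In particular, $\Pi$ is a Borel measure concentrated on $\partial\Om$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lattice} and lower semicontinuity, $P(\bigcup_jG_j,\Om)\le\sum_jP(G_j,\Om)$. If this sum is finite, then $\bigcup_j[G_j]\subset[\bigcup_jG_j]$. Hence $\sigma_\delta$ is an outer measure, and so is $\sigma$.

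Let $E\in\cA$, and let $G$ be as in the definition of $\sigma_\delta(Z)$. The perimeter measures of $G\cap E$ and $G\setminus E$ in $\Om$ are concentrated on $L_{2\delta}$. Thus~\eqref{eq:split} with $U=L_{2\delta}$ gives
\[
\sigma_\delta(Z\cap[E])+\sigma_\delta(Z\setminus[E])\le P(G,\Om)+2P(E,L_{2\delta}).
\]
Taking the infimum over $G$ and letting $\delta\to0$, we see that $[E]$ satisfies Carath\'eodory's criterion.
\end{proof}

\begin{definition}\label{def:J}
For a $\sigma$-measurable function $F\colon S\to\R$, let
\[
J_F(v):=\|Dv\|(\Om)+\int_S|Tv-F|\,d\sigma\qquad\text{if }v\in\BV(\Om),
\]
and let $J_F(v):=\infty$ for all other $v\in L^1(\Om)$. If $f$ is defined on $\partial\Om$, we write $J_f:=J_{f\circ\pi}$. The \emph{Dirichlet problem with data $f$} is to minimize $J_f$. We call $f\colon\partial\Om\to\R$ \emph{admissible} if it is bounded and continuous at $\Pi$-a.e.\ point.
\end{definition}

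If $a\le a'$, then $|s\wedge t-a|+|s\vee t-a'|\le|s-a|+|t-a'|$. Together with~\eqref{eq:lattice}, this shows that
\begin{equation}\label{eq:submod}
J_F(v\wedge v')+J_{F'}(v\vee v')\le J_F(v)+J_{F'}(v')\qquad\text{whenever }F\le F'.
\end{equation}
For $w\in\BV(\Om)$ we abbreviate
\[
b(w):=\int_S|Tw|\,d\sigma .
\]
With an admissible $f$ we associate the $k$-Lipschitz functions
\[
h_k(x):=\sup_{y\in\partial\Om}\big(f(y)-kd(x,y)\big),\qquad
l_k(x):=\inf_{y\in\partial\Om}\big(f(y)+kd(x,y)\big).
\]
On $\partial\Om$ we have $l_k\le f\le h_k$. There $h_k$ decreases to the upper semicontinuous envelope $f^*$ of $f$, and $l_k$ increases to the lower one, $f_*$. Let
\[
\Phi_k(x,t):=\max\{t-h_k(x),\,l_k(x)-t,\,0\}.
\]
If $f$ is continuous at $x$, then $\Phi_k(x,t)$ increases to $|t-f(x)|$. For $v\in\BV(\Om)$ we have $\Phi_k(\cdot,v)\in\BV(\Om)$ by~\eqref{eq:chain}, and
\begin{equation}\label{eq:Phi}
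T\big(\Phi_k(\cdot,v)\big)=\Phi_k(\pi,Tv)\nearrow|Tv-f\circ\pi|\qquad\sigma\text{-a.e.}
\end{equation}

\section{Lower semicontinuity and approximation}

We first show that a function $w$ can be cut off near the boundary at the cost $b(w)$.

\begin{lemma}\label{lem:cut}
Let $w\in\BV(\Om)$ with $b(w)<\infty$, and let $\eps>0$. Then there is $\widetilde w\in\BV_c(\Om)$ such that
\[
\|w-\widetilde w\|_{L^1(\Om)}<\eps\quad\text{and}\quad\|D(w-\widetilde w)\|(\Om)<b(w)+\eps .
\]
\end{lemma}

\begin{proof}
Since $b(w)=b(w_+)+b(w_-)$, we may assume that $w\ge0$. By~\eqref{eq:coarea}, $w\wedge M\to w$ in the $\BV$ norm as $M\to\infty$, so we may also assume that $w\le M$. Fix $s,\delta>0$, and let $Z_k:=\{Tw\ge ks\}$ for $1\le k\le M/s$. Then
\[
s\sum_k\chi_{Z_k}\le Tw<s+s\sum_k\chi_{Z_k}.
\]
By the first inequality there are $G_k\in\cA$ with $G_k\subset L_\delta$, $Z_k\subset[G_k]$, and $s\sum_kP(G_k,\Om)\le b(w)+\delta$. Let $\varphi:=s\sum_k\chi_{G_k}$. By the second inequality, $T(w-s-\varphi)<0$ on $S$. Hence $\widetilde w:=(w-s-\varphi)_+\in\BV_c(\Om)$ by Lemma~\ref{lem:trace}. We have
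\[
w-\widetilde w=(w\wedge s)+\big((w-s)_+\wedge\varphi\big),
\]
and the last term vanishes outside $L_\delta$. Thus $\|w-\widetilde w\|_{L^1(\Om)}\le s\mu(\Om)+M\mu(L_\delta)$, and by~\eqref{eq:coarea} and~\eqref{eq:lattice},
\[
\|D(w-\widetilde w)\|(\Om)\le\int_0^sP(\{w>t\},\Om)\,dt+\|Dw\|(L_{2\delta})+b(w)+\delta .
\]
It suffices to take $s$ and $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $v_i\to v$ and $w_i\to w$ in $L^1(\Om)$, where all the functions belong to $\BV(\Om)$. Suppose that $\|Dw_i\|\le\|Dv_i\|+\nu$ for a fixed finite measure $\nu$ on $\Om$. Then
\[
\|Dv\|(\Om)+b(w)\le\liminf_{i\to\infty}\big(\|Dv_i\|(\Om)+b(w_i)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $b(w_i)<\infty$ for all $i$. Take $\widetilde w_i$ from Lemma~\ref{lem:cut}, applied to $w_i$ with $\eps=1/i$, and let $z_i:=|w-\widetilde w_i|$. Then $z_i\to0$ in $L^1(\Om)$ and $Tz_i=|Tw|$.

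Let $0<\delta<\rho$. Choose a $2/\delta$-Lipschitz function $\eta\colon X\to[0,1]$ with $\eta=1$ on $L_{\delta/2}$ and $\eta=0$ on $\Om\setminus L_\delta$. Then $T(\eta z_i)=|Tw|$. By~\eqref{eq:levels}, for a.e.\ $t>0$ the set $\{\eta z_i>t\}$ can be used in the definition of $\sigma_\delta(\{|Tw|>t\})$. Hence~\eqref{eq:coarea} and~\eqref{eq:leibniz} give
\[
\int_0^\infty\sigma_\delta(\{|Tw|>t\})\,dt\le\|D(\eta z_i)\|(L_\rho)
\le\|Dz_i\|(L_\rho)+\frac2\delta\|z_i\|_{L^1(\Om)}.
\]
Let $i\to\infty$ and then $\delta\to0$. By monotone convergence,
\[
b(w)\le\liminf_{i\to\infty}\|Dz_i\|(L_\rho)
\le\liminf_{i\to\infty}\big(\|Dv_i\|(L_\rho)+b(w_i)\big)+\nu(L_\rho)+\|Dw\|(L_\rho).
\]
Now add the inequality $\|Dv\|(\Om\setminus\overline{L_\rho})\le\liminf_i\|Dv_i\|(\Om\setminus\overline{L_\rho})$ and let $\rho\to0$.
\end{proof}

To include data that are defined only inside $\Om$, for $f\in\BV(\Om)$ we set
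\[
I_f(v):=\|Dv\|(\Om)+b(v-f)\qquad\text{if }v\in\BV(\Om),
\]
and $I_f(v):=\infty$ otherwise. If $f\in\Lip(X)$, then $I_f=J_f$.

\begin{proposition}\label{prop:lsc}
The functionals $I_f$ with $f\in\BV(\Om)$, and $J_f$ with $f$ admissible, are lower semicontinuous on $L^1(\Om)$.
\end{proposition}

\begin{proof}
An $L^1$-limit of functions $v_i$ of bounded energy belongs to $\BV(\Om)$. For $I_f$, apply Lemma~\ref{lem:lsc} with $w_i=v_i-f$ and $\nu=\|Df\|$. By~\eqref{eq:Phi}, $J_f(v)$ is the supremum over $k$ of $\|Dv\|(\Om)+b(\Phi_k(\cdot,v))$. Each of these functionals is lower semicontinuous by~\eqref{eq:chain} and Lemma~\ref{lem:lsc} with $\nu=k\mu$.
\end{proof}

\begin{lemma}\label{lem:recovery}
Let $f\in N^{1,q}(\Om)$ with $q>1$, let $I_f(v)<\infty$, and let $\eps>0$. Then there is $\psi\in f+N^{1,q}_c(\Om)$ such that
\[
\|\psi-v\|_{L^1(\Om)}<\eps\quad\text{and}\quad\int_\Om g_\psi\,d\mu<I_f(v)+\eps,
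\]
where $g_\psi$ is the minimal $q$-weak upper gradient. If $f$ is Lipschitz, we can take $\psi\in f+\Lip_c(\Om)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cut}, applied to $v-f$, gives $v'\in f+\BV_c(\Om)$ with $\|v'-v\|_{L^1(\Om)}<\eps$ and $\|Dv'\|(\Om)<I_f(v)+\eps/2$. Choose $\delta$ such that $v'=f$ a.e.\ in $L_\delta$ and $\int_{L_\delta}g_f\,d\mu<\eps/2$. Choose $\eta\in\Lip_c(\Om)$ with $0\le\eta\le1$ and $\eta=1$ on $\Om\setminus L_{\delta/2}$. Take $a_j\in\Lip_\loc(\Om)$ with $a_j\to v'$ in $L^1_\loc(\Om)$ and $\int_\Om\Lip a_j\,d\mu\to\|Dv'\|(\Om)$. Then $\psi_j:=\eta a_j+(1-\eta)f\to v'$ in $L^1(\Om)$, and by~\cite[Lemma~2.18]{BB},
\[
g_{\psi_j}\le\Lip a_j+(1-\eta)g_f+|a_j-f|\Lip\eta .
\]
The last term tends to zero in $L^1(\Om)$, since $\Lip\eta$ vanishes outside a compact subset of $L_\delta$. So $\psi=\psi_j$ works for large $j$.
\end{proof}

It follows that $I_f$ is the $\Gamma$-limit of the $p$-energies.

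\begin{theorem}\label{thm:gamma}
Let $f\in N^{1,q}(\Om)$, and let $1<p_k\le q$ with $p_k\to1$. If $v_k\in f+N_0^{1,p_k}(\Om)$ and $v_k\to v$ in $L^1(\Om)$, then
\[
I_f(v)\le\liminf_{k\to\infty}\int_\Om g_{v_k}^{p_k}\,d\mu .
\]
For every $v$ with $I_f(v)<\infty$ there is such a sequence with $\int_\Om g_{v_k}^{p_k}\,d\mu\to I_f(v)$. Consequently, every $L^1$-limit of $p_k$-harmonic functions in $f+N_0^{1,p_k}(\Om)$ minimizes $I_f$.
\end{theorem}

\begin{proof}
Let $1<p\le q$. If $v\in f+N_c^{1,p}(\Om)$, then $b(v-f)=0$, so~\eqref{eq:sobolev} and H\"older's inequality give
\begin{equation}\label{eq:holder}
I_f(v)\le\mu(\Om)^{1-1/p}\|g_v\|_{L^p(\Om)}.
\end{equation}
By Proposition~\ref{prop:lsc}, this extends to all $v\in f+N_0^{1,p}(\Om)$. A second use of that proposition proves the first claim.

Let $\psi$ be as in Lemma~\ref{lem:recovery}. Its minimal $q$-weak upper gradient $g$ is a $p_k$-weak upper gradient, and $\int_\Om g^{p_k}\,d\mu\to\int_\Om g\,d\mu$ by dominated convergence. Letting $\eps$ tend to zero slowly enough with $k$, we get the second claim. The last claim follows, since a $p$-harmonic function in $f+N_0^{1,p}(\Om)$ minimizes the $p$-energy in this class.
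\end{proof}

\begin{proposition}\label{prop:P+}
We have $\Pi(U)=P_+(\Om,U)$ for every open set $U\subset X$. If $P_+(\Om,X)<\infty$, then $\Pi=P_+(\Om,\cdot)$ on all Borel sets.
\end{proposition}

\begin{proof}
Let $(\Psi_i)$ be as in Definition~\ref{def:P+}, and let $\eta\in\Lip_c(U)$ with $0\le\eta\le1$. The Lipschitz functions $z_i:=\eta(1-\Psi_i)$ equal $\eta$ on $\partial\Om$ and tend to zero in $L^1(\Om)$. By Proposition~\ref{prop:lsc}, \eqref{eq:leibniz} and~\eqref{eq:sobolev},
\[
\int\eta\,d\Pi=J_\eta(0)\le\liminf_{i\to\infty}\|Dz_i\|(\Om)\le\liminf_{i\to\infty}\int_Ug_{\Psi_i}\,d\mu .
\]
Letting $\eta$ increase to $\chi_U$, we get $\Pi(U)\le P_+(\Om,U)$.

Conversely, suppose that $\Pi(U)<\infty$, and let $\eps>0$. Take a partition of unity $\eta_j\in\Lip_c(U)$ on $U$. Take also $\zeta_j\in\Lip_c(U)$ with $0\le\zeta_j\le1$ and $\zeta_j\eta_j=\eta_j$, whose supports form a locally finite family in $U$. Apply Lemma~\ref{lem:recovery} with $f=\eta_j$, $v=0$ and a sufficiently small tolerance, and multiply the resulting function by $\zeta_j$. This gives $\psi_j\in\Lip_c(U)$ with $\psi_j=\eta_j$ outside $\Om$ and
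\[
\|\psi_j\|_{L^1(\Om)}<2^{-j}\eps,\qquad\int_\Om g_{\psi_j}\,d\mu<\int\eta_j\,d\Pi+2^{-j}\eps .
\]
Then $\Psi:=1-\sum_j\psi_j\in\Lip_\loc(U)$ vanishes on $U\setminus\Om$, and we have $\|\Psi-\chi_\Om\|_{L^1(U)}\le\eps$ and $\int_Ug_\Psi\,d\mu\le\Pi(U)+\eps$. Hence $P_+(\Om,U)\le\Pi(U)$. The last claim holds because finite Borel measures are outer regular.
\end{proof}

\section{Dirichlet problem (T): limits of $p$-harmonic functions}

Solutions with discontinuous data need not have finite $p$-energy, so we prescribe their boundary values by comparison.

\begin{definition}\label{def:data}
Let $f\colon\partial\Om\to\R$ be bounded. A $p$-harmonic function $u$ \emph{has boundary data $f$} if for every $h\in\Lip(X)$ with $f\le h$ on $\partial\Om$ there is $w\in N_0^{1,p}(\Om)$ with $u\le h+w$ in $\Om$, and if the same is true with both inequalities reversed.
\end{definition}

If $f\in\Lip(X)$ and $u\in f+N^{1,p}_0(\Om)$, this condition holds because $(f-h)_+\in N_0^{1,p}(\Om)$. So the solutions considered in~\cite{KLLS} are included. Suppose next that $X$ is a PI space and that $X\setminus\Om$ has positive $1$-capacity, and hence positive $p$-capacity. Then the upper and lower Perron solutions of a bounded $f$ are $p$-harmonic and depend monotonically on $f$, and for Lipschitz data they agree with the Sobolev solution; see~\cite{BBS} or~\cite[Chapter~10]{BB}. Thus both Perron solutions have boundary data $f$.

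\begin{lemma}\label{lem:compare}
Let $u$ be $p$-harmonic with boundary data $f$, and let $h\in\Lip(X)$ satisfy $f\le h$ on $\partial\Om$. Then for every $\psi\in h+N_0^{1,p}(\Om)$,
\[
J_h(u\vee\psi)\le\mu(\Om)^{1-1/p}\|g_\psi\|_{L^p(\Om)}.
\]
\end{lemma}

\begin{proof}
Take $w$ from Definition~\ref{def:data}, and choose $\psi_j\in h+w+N_c^{1,p}(\Om)$ with $\psi_j\to\psi$ in $N^{1,p}(\Om)$. Since $u\le\psi_j$ near $\partial\Om$, we have $(u-\psi_j)_+\in N_c^{1,p}(\Om)$. Testing with $\phi=-(u-\psi_j)_+$, we get
\[
\int_{\{u>\psi_j\}}g_u^p\,d\mu\le\int_{\{u>\psi_j\}}g_{\psi_j}^p\,d\mu .
\]
Thus $\|g_{u\vee\psi_j}\|_{L^p(\Om)}\le\|g_{\psi_j}\|_{L^p(\Om)}$. Since $u\vee\psi_j\in h+N_0^{1,p}(\Om)$, we can apply~\eqref{eq:holder} to it. Now let $j\to\infty$ and use Proposition~\ref{prop:lsc}.
\end{proof}

The following is our main result. We repeat the standing assumptions in its statement.

\begin{theorem}\label{thm:main}
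Let $X$ be a proper metric space with a Borel regular measure that is positive and finite on balls. Let $\Om\subset X$ be any bounded open set with nonempty boundary, and let $f\colon\partial\Om\to\R$ be bounded and continuous at $\Pi$-a.e.\ point. Suppose that $p_k\to1^+$, that $u_k$ is $p_k$-harmonic in $\Om$ with boundary data $f$, and that $u_k\to u$ in $L^1(\Om)$. Then
\[
J_f(u)\le J_f(v)\qquad\text{for all }v\in L^1(\Om).
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $h\in\Lip(X)$ with $f\le h$ on $\partial\Om$. We claim that
\begin{equation}\label{eq:subh}
J_h(u\vee v)\le J_h(v)\qquad\text{for all }v\in L^1(\Om).
\end{equation}
If $J_h(v)<\infty$, then Theorem~\ref{thm:gamma} gives $\psi_k\in h+N_0^{1,p_k}(\Om)$ with $\psi_k\to v$ in $L^1(\Om)$ and $\int_\Om g_{\psi_k}^{p_k}\,d\mu\to J_h(v)$. By Lemma~\ref{lem:compare}, $\limsup_kJ_h(u_k\vee\psi_k)\le J_h(v)$. Since $u_k\vee\psi_k\to u\vee v$ in $L^1(\Om)$, the claim follows from Proposition~\ref{prop:lsc}.

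\emph{Step 2.} We show that~\eqref{eq:subh} remains true when $h$ is replaced by any measurable $F\colon S\to\R$ with $F\ge h\circ\pi$. Suppose that $J_F(v)<\infty$, and let
\[
v_1:=v\wedge(u\vee h),\qquad v_2:=u\vee v_1 .
\]
By~\eqref{eq:submod} and~\eqref{eq:subh},
\[
J_h(v_1)\le J_h(u\vee h)+J_F(v)\le J_h(h)+J_F(v)<\infty .
\]
Since $u\wedge v\le v_1\le v$, we have $v_2\wedge v=v_1$ and $v_2\vee v=u\vee v$. Using~\eqref{eq:submod} and~\eqref{eq:subh} again, we get
\[
J_h(v_1)+J_F(u\vee v)\le J_h(v_2)+J_F(v)\le J_h(v_1)+J_F(v).
\]
Hence $J_F(u\vee v)\le J_F(v)$.

\emph{Step 3.} We now pass to the data $f$. Let $M:=\sup|f|$ and $\eps>0$. The set $A:=\{f^*-f_*\ge\eps\}$ satisfies $\Pi(A)=0$. Hence there is $G\in\cA$ with
\[
G\subset L_\eps,\qquad\pi^{-1}(A)\subset[G],\qquad P(G,\Om)<\eps .
\]
The set $K:=\pi(S\setminus[G])$ is compact and does not meet $A$. On $K$, the continuous functions $h_k-l_k$ decrease to $f^*-f_*<\eps$. So for some $k$, the function $h:=h_k$ satisfies $h\le f+\eps$ on $K$. Also $f\le h\le f+2M$ on $\partial\Om$. With $\varphi:=\eps+2M\chi_G$, it follows that
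\[
F:=f\circ\pi+T\varphi\ge h\circ\pi\qquad\text{on }S.
\]
For every $z\in\BV(\Om)$, the boundary terms of $J_F(z+\varphi)$ and $J_f(z)$ are equal, and the total variations differ by at most $2M\eps$. Thus Step~2 gives, for every $v$,
\begin{align*}
J_f\big((u-\varphi)\vee v\big)&\le J_F\big(u\vee(v+\varphi)\big)+2M\eps\\
&\le J_F(v+\varphi)+2M\eps\le J_f(v)+4M\eps .
\end{align*}
As $\eps\to0$ we have $\varphi\to0$ in $L^1(\Om)$. Hence $J_f(u\vee v)\le J_f(v)$ by Proposition~\ref{prop:lsc}.

Applying this to $-u$ and $-f$, we also get $J_f(u\wedge v)\le J_f(v)$ for all $v$. Therefore
\[
J_f(u)=J_f\big(u\wedge(u\vee v)\big)\le J_f(u\vee v)\le J_f(v).\qedhere
\]
\end{proof}

\begin{remark}
The minimum is finite if $f$ is Lipschitz (take $v=f$) or if $P_+(\Om,X)<\infty$ (take $v=0$). In other cases $J_f$ may be identically infinite, and then the theorem gives no information. Whenever some function has finite energy, the theorem shows that $u\in\BV(\Om)$ and that $u$ is of least gradient in $\Om$.
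\end{remark}

\begin{corollary}\label{cor:existence}
Let $X$ be a PI space, and let $X\setminus\Om$ have positive $1$-capacity.
\begin{enumerate}
\item If $f$ is admissible and $p_k\to1^+$, then a subsequence of the upper (or lower) $p_k$-harmonic Perron solutions converges in $L^1(\Om)$ to a minimizer of $J_f$.
\item If $P_+(\Om,X)<\infty$, then $J_f$ is lower semicontinuous and has a minimizer for every $f\in L^1(P_+(\Om,\cdot))$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The Perron solutions satisfy $|u_k|\le M:=\sup|f|$. Given an open set $U\Subset\Om$, apply Lemma~\ref{lem:compare} with $h=M$ and a function $\psi\in M+\Lip_c(\Om)$ that equals $-M$ on $U$. This bounds $\|Du_k\|(U)$ uniformly in $k$. So $(\eta u_k)$ is bounded in $\BV(X)$ for each $\eta\in\Lip_c(\Om)$, and a diagonal subsequence of $(u_k)$ converges in $L^1(\Om)$. Now use Theorem~\ref{thm:main}.

(2) Approximate $f$ in $L^1(\Pi)$ by Lipschitz functions $f_j$. Then $J_{f_j}\to J_f$ uniformly, so $J_f$ is lower semicontinuous. If $(v_i)$ is a minimizing sequence, then $J_0(v_i)$ is bounded. Lemma~\ref{lem:recovery} gives $\psi_i\in\Lip_c(\Om)$ such that $\psi_i-v_i\to0$ in $L^1(\Om)$ and $\int_\Om g_{\psi_i}\,d\mu$ is bounded. By~\cite[Corollary~5.54]{BB} we have $\|\psi_i\|_{L^1}\le C_\Om\|g_{\psi_i}\|_{L^1}$. Thus $(\psi_i)$ is bounded in $\BV(X)$, and a subsequence of $(v_i)$ converges in $L^1(\Om)$ to a minimizer.
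\end{proof}

\section{Comparability of $\sigma$ and $\cH$}

In this section and the next, $X$ is a PI space. The set $\Om$ is still arbitrary. For $E\subset\Om$, let
\[
\Sigma_E:=\partial\Om\setminus O_E
\]
be the set of boundary points at which $E$ has positive upper density. We begin with two covering lemmas.

\begin{lemma}\label{lem:cover}
Let $E\in\cA$ and let $W\subset X$ be open. Suppose that countably many balls $B_j$ of radii $r_j$ cover almost all of $E\cap W$, and that $\Om\cap3B_j\subset L_\delta$ for all $j$. Then
\[
\sigma_\delta\big([E]\cap\pi^{-1}(W)\big)\le P(E,L_{2\delta})+\sum_j\frac{\mu(E\cap3B_j)}{r_j}.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $\eta_j:=(1-\dist(\cdot,B_j)/r_j)_+$. By~\eqref{eq:leibniz}, the total variation of $\chi_E\max_{j\le n}\eta_j$ in $\Om$ is at most the right-hand side. By lower semicontinuity, the same is true for $\chi_E\sup_j\eta_j$. By~\eqref{eq:coarea}, it is also true for the perimeter of a superlevel set $G$ of this function, at some level in $(0,1)$. We have $G\subset L_\delta$, and $G$ contains almost all of $E\cap W$. If $\xi\in[E]$ and $\pi(\xi)\in W$, then $\xi$ contains a subset of $E\cap W$, and so $\xi\in[G]$.
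\end{proof}

The second lemma is the usual boxing argument; compare~\cite{KKST1}.

\begin{lemma}\label{lem:box}
Let $U\subset X$ be open, let $P(F,U)<\infty$, and let $0<c\le1/2$ and $R>0$. Suppose that for each $x$ in a set $A$ there are $s,t\in(0,R]$ with $B(x,\lambda\max\{s,t\})\subset U$ and
\[
\mu(B(x,s)\cap F)\ge c\mu(B(x,s)),\qquad\mu(B(x,t)\setminus F)\ge c\mu(B(x,t)).
\]
Then $A$ is covered by countably many balls $B_j$, centered in $A$ and of radii $r_j\le5\lambda R$, such that $\sum_j\mu(B_j)/r_j\le Cc^{-1}P(F,U)$.
\end{lemma}

\begin{proof}
Join $s$ to $t$ by a finite monotone sequence of radii in which consecutive terms differ by a factor of at most $2$. At each radius, at least one of the two displayed inequalities holds. So there are two consecutive or equal radii such that the first inequality holds at one and the second at the other. Let $r$ be the larger of them. Then both $F$ and its complement occupy at least the proportion $c/C_d$ of $B(x,r)$. By~(P1),
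\[
\mu(B(x,r))/r\le Cc^{-1}P(F,B(x,\lambda r)).
\]
Now apply the $5$-covering theorem to the balls $B(x,\lambda r)$.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $E\in\cA$, and let $A\subset\partial\Om$ be a Borel set.
\begin{itemize}
\item[(a)] $\Pi(A)\le C\cH(A)$.
\item[(b)] If $A\subset O_E$, and if $\cH(A)<\infty$ or $P(E,X)<\infty$, then $\sigma([E]\cap\pi^{-1}(A))=0$.
\item[(c)] $\sigma([E])\le\Pi(\Sigma_E)$.
\item[(d)] If $\sigma([E])<\infty$, then
\[
C^{-1}\cH(A\cap\Sigma_E)\le\sigma\big([E]\cap\pi^{-1}(A)\big)\le C\cH(A\cap\Sigma_E).
\]
\end{itemize}
Consequently, $\sigma([E])$ is always comparable to $\cH(\Sigma_E)$, and $P_+(\Om,X)$ is comparable to $\cH(\partial\Om\setminus O_\Om)$.
\end{theorem}

\begin{proof}
(a) We may assume that $\cH(A)<\infty$. By doubling, $A$ is covered by balls $B_j$ centered in $A$, of radii $r_j<\delta/3$, with $\sum_j\mu(3B_j)/r_j\le C\cH(A)+\delta$. Apply Lemma~\ref{lem:cover} with $E=\Om$ and $W=\bigcup_jB_j$, and let $\delta\to0$.

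(b) Suppose first that $\cH(A)<\infty$. For fixed $\eps>0$, the Borel sets
\[
A_m:=\{x\in A:\ \mu(E\cap B(x,r))\le\eps\mu(B(x,r))\text{ for all }r<1/m\}
\]
increase to $A$. Covering $A_m$ as in~(a) and using Lemma~\ref{lem:cover}, we obtain $\sigma([E]\cap\pi^{-1}(A_m))\le C\eps\cH(A)$. Let $m\to\infty$ and then $\eps\to0$.

Suppose next that $P(E,X)<\infty$. By~(P2) we have $P(E,A)=0$, so there is an open set $U\supset A$ with $P(E,U)<\eps$. Fix $R>0$. For each $y\in A$, choose $r_y\le R$ such that
\[
B(y,2\lambda r_y)\subset U\quad\text{and}\quad\mu(E\cap B(y,2r_y))\le\frac{\mu(B(y,2r_y))}{2C_d^2}.
\]
Let $W:=\bigcup_{y\in A}B(y,r_y)$. If $x\in B(y,r_y)$, then $E$ occupies at most half of $B(x,r_y)$. So Lemma~\ref{lem:box} applies, with $F=E$ and $c=1/2$, to the set of density points of $E$ in $W$. The resulting balls cover almost all of $E\cap W$. With $\delta=16\lambda R$, Lemma~\ref{lem:cover} gives
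\[
\sigma_\delta\big([E]\cap\pi^{-1}(A)\big)\le P(E,L_{2\delta})+C\eps .
\]
Let $R\to0$ and then $\eps\to0$.

(c) We may assume that $\Pi(\Sigma_E)<\infty$. Choose $G\in\cA$ with $G\subset L_\delta$, $\pi^{-1}(\Sigma_E)\subset[G]$, and $P(G,\Om)\le\Pi(\Sigma_E)+\delta$. Let $F:=E\setminus G$. The compact set $\pi([F])$ does not meet $\Sigma_E$. Hence each $x\in\Sigma_E$ is the center of a ball $B$ with $B\cap\Om\in\cA$ and $\overline B\cap\pi([F])=\emptyset$. Then $[F\cap B]=\emptyset$, that is, $F\cap B\in\cA_c$, and so $x\in O_F$. The other points of $\partial\Om$ lie in $O_E\subset O_F$.

Thus $\partial\Om\subset O_F$ and $\partial^*F\subset\Om$. By~(P2) with $U=\Om$ we have $\cH(\partial^*F)<\infty$, and by~(P4) we have $P(F,X)<\infty$. Now~(b) shows that $\sigma([F])=0$. Therefore $\sigma_\delta([E])\le\sigma_\delta([G])\le\Pi(\Sigma_E)+\delta$, and we let $\delta\to0$.

(d) By Lemma~\ref{lem:cut} there are $w_i\in\BV_c(\Om)$ with $w_i\to\chi_E$ in $L^1(\Om)$ and $\|D(w_i-\chi_E)\|(\Om)\le\sigma([E])+1/i$. Extend them by zero; they have no variation outside $\Om$. Hence $P(E,X)<\infty$ by lower semicontinuity, and the upper bound follows from~(a) and~(b).

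We prove the lower bound first for $A=\partial\Om$. By~(P3), the increasing sets
\[
A_m:=\{x\in\partial\Om:\ \mu(E\cap B(x,r))\ge\tfrac\gamma2\mu(B(x,r))\text{ for all }r<1/m\}
\]
cover $\cH$-almost all of $\Sigma_E$. Fix $m$ and $R<1/m$, and let $U:=\{\dist(\cdot,\partial\Om)<\lambda R\}$. By~\eqref{eq:coarea} there are $t_i\in(1/3,2/3)$ such that $F_i:=\{w_i>t_i\}$ satisfies
\[
P(F_i,U)\le3\|Dw_i\|(U)\le3\big(P(E,L_{\lambda R})+\sigma([E])+1/i\big).
\]
We have $\mu(E\setminus F_i)\to0$ and $\inf_{x\in\partial\Om}\mu(B(x,R))>0$. So for large $i$, the set $F_i$ occupies at least the proportion $\gamma/4$ of $B(x,R)$ for all $x\in A_m$. On the other hand, $F_i$ has measure zero in small balls centered on $\partial\Om$. Applying Lemma~\ref{lem:box} and letting $i\to\infty$, we get
\[
\cH_{5\lambda R}(A_m)\le C\big(P(E,L_{\lambda R})+\sigma([E])\big).
\]
Letting $R\to0$ and then $m\to\infty$ gives $\cH(\Sigma_E)\le C\sigma([E])$.

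Now let $U\subsetneq X$ be any open set, and let $V:=\{\dist(\cdot,X\setminus U)>t\}$. For a.e.\ $t>0$ we have $E\cap V\in\cA$, and what we just proved gives
\[
\cH(V\cap\Sigma_E)\le\cH(\Sigma_{E\cap V})\le C\sigma([E\cap V])\le C\sigma\big([E]\cap\pi^{-1}(U)\big).
\]
Letting $t\to0$, we obtain the lower bound for open sets. It extends to Borel sets because the finite measure $A\mapsto\sigma([E]\cap\pi^{-1}(A))$ is outer regular.

The last statement follows from (a), (c), (d) and Proposition~\ref{prop:P+}.
\end{proof}

By~(a), every bounded function on $\partial\Om$ that is continuous at $\cH$-a.e.\ point is admissible.

\section{Dirichlet problem (T): pointwise traces}

We can now eliminate the space $S$ from the functional $J_f$. We start with functions that have an interior trace.

\begin{theorem}\label{thm:pointwise}
Let $X$ be a PI space and let $f$ be admissible. Suppose that $v\in\BV(\Om)$ and that $T_+v$ exists $\cH$-a.e.\ on $\Sigma_\Om$. Then
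\[
J_f(v)=\|Dv\|(\Om)+\int_{\Sigma_\Om}|T_+v-f|\,d\Pi .
\]
\end{theorem}

\begin{proof}
Let $w:=\Phi_k(\cdot,v)$. Then $T_+w=\Phi_k(\cdot,T_+v)$ wherever $T_+v$ exists. By~\eqref{eq:Phi} and monotone convergence, it suffices to show that $b(w)=\int_{\Sigma_\Om}T_+w\,d\Pi$. Let $t>0$ be such that $E:=\{w>t\}\in\cA$, and let
\[
A:=\{x\in\Sigma_\Om:\ T_+w(x)>t\},\qquad A':=\{x\in\Sigma_\Om:\ T_+w(x)\ge t\}.
\]
We claim that $\Pi(A)\le\sigma([E])\le\Pi(A')$. In view of~\eqref{eq:levels}, integration in $t$ then completes the proof.

If $T_+w(x)<t$, then $x\in O_E$. Hence $\cH(\Sigma_E\setminus A')=0$, and the second inequality follows from Theorem~\ref{thm:compare}(a) and~(c). For the first, we may assume that $\sigma([E])<\infty$. We have $A\subset O_{\Om\setminus E}$ and $A\cap O_\Om=\emptyset$, so $A\subset\Sigma_E$. Thus $\cH(A)<\infty$ by Theorem~\ref{thm:compare}(d). Part~(b), applied to $\Om\setminus E$, now gives $\sigma(\pi^{-1}(A)\setminus[E])=0$.
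\end{proof}

\begin{corollary}\label{cor:literal}
Let $X$ be a PI space. Suppose that $P_+(\Om,X)<\infty$, or equivalently that $\cH(\partial\Om\setminus O_\Om)<\infty$. Suppose also that every $v\in\BV(\Om)$ has an interior trace $P_+(\Om,\cdot)$-a.e. Then $J_f$ is the functional in~{\rm(T)} for every $f\in L^1(P_+(\Om,\cdot))$. In particular, the limit $u$ in Theorem~\ref{thm:main} solves~{\rm(T)}.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:P+} and Theorem~\ref{thm:compare}(d), the measure $P_+(\Om,\cdot)=\Pi$ is comparable to the restriction of $\cH$ to $\Sigma_\Om$. So Theorem~\ref{thm:pointwise} proves the claim for Lipschitz $f$. The general case follows by approximation in $L^1(\Pi)$.
\end{proof}

Under the hypotheses of~\cite[Section~7]{KLLS}, the inner perimeter is finite by~\cite[Section~6]{KLLS} and traces exist by~\cite[Theorem~5.5]{LS2}. So the corollary contains the main theorem of~\cite{KLLS}.

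When interior traces do not exist, boundedly many traces take their place.

\begin{theorem}\label{thm:sheets}
Let $X$ be a PI space. There are an integer $N\le C$, Borel functions $\theta_1,\dots,\theta_N\colon\partial\Om\to\{0\}\cup[1/C,C]$, and for each $v\in\BV(\Om)$ Borel functions $T_1v,\dots,T_Nv\colon\partial\Om\to[-\infty,\infty]$, with the following properties.
\begin{enumerate}
\item If $f$ is admissible and $J_f(v)<\infty$, then
\[
J_f(v)=\|Dv\|(\Om)+\sum_{j=1}^N\int_{\partial\Om}|T_jv-f|\,\theta_j\,d\cH .
\]
\item For $\cH$-a.e.\ $x$ with $\theta_j(x)>0$ and every neighborhood $V$ of $T_jv(x)$, the set $\{v\in V\}$ has positive upper density at $x$.
\item If $f\in\Lip(X)$, then $J_f(v)<\infty$ if and only if $\int_0^\infty\cH(\Sigma_{\{|v-f|>t\}})\,dt<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} We construct sets $E_n\in\cA$ with $\sigma([E_n])<\infty$ such that $S_0:=\bigcup_n[E_n]$ satisfies
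\begin{equation}\label{eq:S0}
\sigma([E]\setminus S_0)=0\qquad\text{whenever }\sigma([E])<\infty .
\end{equation}
Let $\Lambda(E):=P(E,\Om)+\frac12\sigma([E])$. Choose $E_n\in\cA$ at which $\Lambda(E)+n\mu(\Om\setminus E)$ is within $1/n$ of its infimum. The infimum is finite, as we can take $E=\emptyset$. Now suppose that $\sigma([E])<\infty$. By~\eqref{eq:lattice} we have $\Lambda(E\cap E_n)+\Lambda(E\cup E_n)\le\Lambda(E)+\Lambda(E_n)$. Comparing $E_n$ with $E\cup E_n$, we therefore get
\[
\Lambda(E\cap E_n)+n\mu(E\setminus E_n)\le\Lambda(E)+1/n .
\]
In particular, $\chi_{E\cap E_n}\to\chi_E$ in $L^1(\Om)$. By Proposition~\ref{prop:lsc},
\[
\Lambda(E)+\tfrac12\sigma([E])=J_0(\chi_E)\le\liminf_{n\to\infty}J_0(\chi_{E\cap E_n})
\le\Lambda(E)+\tfrac12\sigma([E]\cap S_0).
\]
This proves~\eqref{eq:S0}.

\emph{Step 2.} From now on, all subsets of $S_0$ are taken in $\mathcal M$. By Theorem~\ref{thm:compare}, each $\Sigma_{E_n}$ has finite $\cH$-measure. By the same theorem, for $Z\subset S_0$ the measure $A\mapsto\sigma(Z\cap\pi^{-1}(A))$ is at most $C\cH$ and is concentrated on $\Sigma:=\bigcup_n\Sigma_{E_n}$. So it has a density $\theta_Z\le C$ with respect to $\cH$, vanishing outside $\Sigma$. The map $Z\mapsto\theta_Z$ is countably additive, and $\theta_{Z\cap\pi^{-1}(A)}=\chi_A\theta_Z$. With $c=1/C$ we have
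\begin{equation}\label{eq:gap}
\theta_Z\notin(0,c)\qquad\cH\text{-a.e.}
\end{equation}
Indeed, this holds for $Z=[E\cap E_n]$ by Theorem~\ref{thm:compare}(d). It extends to all $Z\subset[E_n]$ by the monotone class theorem, and then to all $Z\subset S_0$ by countable additivity.

\emph{Step 3.} Given $Y\subset S_0$, let $\mathcal Z$ be the family of sets $Z\subset Y$ with $\{\theta_Z>0\}=\{\theta_Y>0\}$ up to an $\cH$-null set. The essential infimum $\theta_*$ of $\{\theta_Z:Z\in\mathcal Z\}$ is the infimum of countably many functions $\theta_{Z^i}$ with $Z^i\in\mathcal Z$. Split $\partial\Om$ into Borel sets $A_i$ on which $\theta_{Z^i}<\theta_*+c$. Then $Z:=\bigcup_i(Z^i\cap\pi^{-1}(A_i))$ belongs to $\mathcal Z$, and $\theta_Z<\theta_*+c$ a.e.

Let $Z'\subset Z$ and $A:=\{\theta_{Z'}>0\}$. Then $Z'':=Z'\cup(Z\setminus\pi^{-1}(A))$ belongs to $\mathcal Z$. Hence $\theta_{Z\setminus Z''}\le\theta_Z-\theta_*<c$, and so $\sigma(Z\setminus Z'')=0$ by~\eqref{eq:gap}. Also $\sigma(Z'\setminus\pi^{-1}(A))=0$. We conclude that
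\begin{equation}\label{eq:sheet}
Z'=Z\cap\pi^{-1}(A)\qquad\text{up to a $\sigma$-null set.}
\end{equation}

Start with $Y_1:=S_0$, let $Z_j$ be the set $Z$ constructed from $Y_j$, and let $Y_{j+1}:=Y_j\setminus Z_j$. By~\eqref{eq:gap}, $\theta_{Y_{j+1}}\le(\theta_{Y_j}-c)_+$. Thus $\sigma(Y_{N+1})=0$ for some $N\le C$. Set $\theta_j:=\theta_{Z_j}$. Applying~\eqref{eq:sheet} to the sets $Z_j\cap\{Tv>t\}$ with $t$ rational, we find Borel functions $T_jv$ such that
\begin{equation}\label{eq:Tj}
Tv=T_jv\circ\pi\qquad\sigma\text{-a.e.\ on }Z_j .
\end{equation}

\emph{Step 4.} Suppose that $J_f(v)<\infty$. By~\eqref{eq:levels} and~\eqref{eq:Phi}, $\sigma([\{\Phi_k(\cdot,v)>t\}])<\infty$ for all $k$ and a.e.\ $t>0$. Hence~\eqref{eq:S0} shows that $Tv=f\circ\pi$ $\sigma$-a.e.\ outside $S_0$. Now (1) follows from~\eqref{eq:Tj}.

For (2), let $V$ run through a countable base of open intervals of $[-\infty,\infty]$ such that $E:=\{v\in V\}\in\cA$. Then $\{Tv\in V\}\subset[E]$, and $\sigma([E]\cap\pi^{-1}(\Sigma\cap O_E))=0$ by Theorem~\ref{thm:compare}(b). By~\eqref{eq:Tj}, the set $\{\theta_j>0\}\cap\{T_jv\in V\}\cap O_E$ is therefore $\cH$-null.

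Finally, (3) follows from~\eqref{eq:levels} and the last statement of Theorem~\ref{thm:compare}.
\end{proof}

\section{Examples}

In the first two examples, $X=\R$ and $d\mu=\omega\,dx$ with $\omega(x)=\min\{1+|x|,2\}$. This is a PI space. The $p$-harmonic function on $(0,1)$ with boundary values $0$ and $1$ has derivative proportional to $\omega^{-1/(p-1)}$, and so it tends to $1$ as $p\to1$.

\begin{example}
Several traces are needed, even if the inner perimeter is finite. Let $\Om=(-1,0)\cup(0,1)$ and $f(x)=x$. The $p$-harmonic solutions converge to $u(x)=\operatorname{sgn}x$. There are two sides of mass $1$ over the origin, and one side of mass $2$ over each of the points $\pm1$. The contribution of $(0,1)$ to $J_f(v)$ is
\[
\|Dv\|((0,1))+|v(0+)|+2|v(1-)-1|\ge1,
\]
with equality only if $v=1$ there. By symmetry, $u$ is the only minimizer of $J_f$. It has no interior trace at $0$, although $P_+(\Om,\{0\})=2$. By Lemma~\ref{lem:recovery}, $J_f$ has the same infimum over Lipschitz functions. So problem~(T), posed among functions that have interior traces, has no solution.
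\end{example}

\begin{example}
If $P_+(\Om,X)=\infty$, then $\Pi$ cannot be replaced by $P_+(\Om,\cdot)$. Let $f(x)=x_+$ and
\[
\Om=(0,1)\cup\bigcup_{k\ge1}(-2^{-k}-4^{-k},-2^{-k}).
\]
The $p$-harmonic solutions converge to $u=\chi_{(0,1)}$, and $T_+u(0)=1\neq f(0)$. Every neighborhood of $0$ contains infinitely many components of $\Om$, so $P_+(\Om,\{0\})=\infty$. Thus the functional in~(T) is infinite at $u$ and finite at $f$. By contrast, $\Pi(\{0\})=1$.
\end{example}

\begin{example}
Theorem~\ref{thm:main} fails for bounded lower semicontinuous data, even for Perron solutions in a planar set of finite inner perimeter. Let $X=\R^2$ with Lebesgue measure, let $\mathbb D$ be the unit disk, and let $D_k:=B(0,1-2^{-k})$. Fix $p_k\in(1,2)$ with $p_k\to1$. Take a compact set $Q\subset(0,1)^2$ of zero length and Hausdorff dimension $1$. It has positive $p$-capacity for every $p>1$. By Maz'ya's inequality (see~\cite[Section~5.5]{BB}),
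\begin{equation}\label{eq:mazya}
\int_{(0,1)^2}|w|^p\,dx\le C(p,Q)\int_{(0,1)^2}|\nabla w|^p\,dx
\end{equation}
for all $w\in N^{1,p}((0,1)^2)$ that vanish on $Q$.

Let $K_{k,n}$ be the union of the sets $(z+Q)/n$ over those $z\in\mathbb Z^2$ for which $(z+[0,1]^2)/n$ lies in the annulus $R_k:=D_{2k+1}\setminus\overline{D_{2k}}$. Let $w_{k,n}$ and $w_k$ be the $p_k$-capacitary potentials in $D_{2k+2}$ of $K_{k,n}$ and $\overline{D_{2k+1}}$, respectively. The energy of $w_{k,n}$ is at most that of $w_k$. Scaling~\eqref{eq:mazya} and applying it to $1-w_{k,n}$ in each square, we see that $w_{k,n}\to1$ in measure on $R_k$ as $n\to\infty$. The function $w_k$ is the unique energy minimizer among the functions in $W_0^{1,p_k}(D_{2k+2})$ that equal $1$ a.e.\ on $R_k$. So by weak compactness, $w_{k,n}\to w_k$ in $L^1$. Fix $n=n(k)$ with
\[
\int_{D_{2k+1}}(1-w_{k,n(k)})\,dx<1/k .
\]

Let $K:=\bigcup_kK_{k,n(k)}$, $\Om:=\mathbb D\setminus K$, and $f:=\chi_K$. Then $f$ is lower semicontinuous on $\partial\Om=\partial\mathbb D\cup K$. The Lipschitz function $w_k$ satisfies $w_k\le f$ on $\partial\Om$, and it equals $1$ on $K\cap D_{2k+2}$. By the comparison principle in $\Om\cap D_{2k+2}$, the $p_k$-harmonic solution in $\Om$ with data $w_k$ is at least $w_{k,n(k)}$. Hence both $p_k$-harmonic Perron solutions of $f$ lie between $w_{k,n(k)}$ and $1$, and they converge to $1$ in $L^1(\Om)$.

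On the other hand, Theorem~\ref{thm:compare} gives $\Pi(K)=0$ and $0<P_+(\Om,X)<\infty$. Thus $J_f(0)=0<P_+(\Om,X)=J_f(1)$, and the limit is not a minimizer.
\end{example}

\end{document}
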